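\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}

\title[A capacitary Sphere Covering Inequality]{A capacitary Sphere Covering Inequality:\\ best constants and uniqueness thresholds for singular Liouville-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular Sphere Covering Inequality of Bartolucci, Gui, Jevnikar and Moradifam has the constant $8\pi(1-\alpha)$, where $4\pi\alpha$ is the total positive singular curvature. It requires $\alpha<1$. We remove this restriction and replace the constant by twice the critical mass of a radial Gelfand problem. The new constant is strictly larger unless the curvature is a single Dirac mass. It is the best possible for hyperbolically symmetric decreasing measures, and it is optimal up to an absolute factor for every measure. We also settle the two open problems on singular mean field equations raised by the same authors.
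\end{abstract}

\maketitle

\section{Introduction}

This paper deals with pairs of solutions of Liouville-type equations
\begin{equation}\label{liou}
\Delta u_i+h(x)e^{u_i}=f_i(x)\quad\text{in }\Om,\qquad i=1,2,
\end{equation}
where $h=e^H$, $f_2\ge f_1$, and $\Om\subset\R^2$ is bounded and simply connected. Such equations describe conformal metrics with conical points and mean field limits of vortex systems. The Sphere Covering Inequality of Gui and Moradifam \cite{GM1} bounds from below the total mass of two solutions which agree on the boundary. It has become a basic tool for proving uniqueness and symmetry.

\subsection{The capacitary Sphere Covering Inequality}
Let $\mu\ge0$ be a finite measure on $\Om$. We call $V=e^W\in L^1(\Om)$ \emph{$\mu$-admissible} if $W\in L^1_{\rm loc}(\Om)$ and $-\Delta W\le V+\mu$ in the sense of distributions. Given an open set $\om\subseteq\Om$, we consider $\phi\in C(\overline\om)$ with
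\begin{equation}\label{phi}
-\Delta\phi\le V(e^\phi-1)\ \text{ in }\om,\qquad \phi\ge0,\quad\phi\not\equiv0,\qquad\phi=0\ \text{ on }\partial\om .
\end{equation}
For \eqref{liou} one takes $V=he^{u_1}$, $\phi=u_2-u_1$ and $\mu=(-\Delta H-f_1)_+$, so that $Ve^\phi=he^{u_2}$. For $\om=\Om$, the main inequality of Bartolucci, Gui, Jevnikar and Moradifam reads as follows.

\medskip
\noindent\textbf{Theorem A} (\cite{BGJM})\textbf{.} \emph{If $\mu(\Om)=4\pi\alpha<4\pi$, then $\int_\Om(V+Ve^\phi)\,dx\ge8\pi(1-\alpha)$.}
\medskip

Gui, Hang and Moradifam \cite{GHM} found a shorter proof, a dual inequality, and versions on surfaces with a quadratic isoperimetric inequality. A constant gap on the boundary is allowed in \cite{GM2}. Where singular curvature is present in these works, it enters through its total mass, and $\alpha<1$ is required. Our aim is to make use of the position of $\mu$.

\begin{definition}
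The \emph{depth} of a compact set $E\subset\Om$ is $d(E)=1/\operatorname{cap}(E)$. Here $\operatorname{cap}(E)$ is the infimum of $\int|\nabla\psi|^2$ over Lipschitz functions $\psi$ with compact support in $\Om$ and $\psi=1$ on $E$. We set
\[
m_\mu(\tau)=\sup\{\mu(E):E\subset\Om\text{ compact and connected},\ d(E)\ge\tau\},\qquad\tau\ge0.
\]
A \emph{profile} is a nonincreasing function $m:[0,\infty)\to[0,\infty)$ with $m(\infty)<4\pi$.
\end{definition}

In the unit disk $B_1$, the circle $|x|=e^{-2\pi\tau}$ has depth $\tau$. Let $\mathfrak g(r)$ be the modulus of the Gr\"otzsch ring $B_1\setminus[0,r]$. It satisfies $\mathfrak g(r)<\log(4/r)$, and $\mathfrak g(r)\to0$ as $r\to1$. If a continuum $E$ contains two points at pseudo-hyperbolic distance $r$, then Gr\"otzsch's theorem \cite{LV} gives
\begin{equation}\label{gro}
2\pi\,d(E)\le\mathfrak g(r).
\end{equation}
Hence $m_\mu(\infty)=\max_x\mu(\{x\})$, and $m_\mu$ is a profile exactly when all atoms of $\mu$ are smaller than $4\pi$.

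To a profile $m$ we associate the Gelfand problem
\begin{equation}\label{gel}
-\Delta v=\lambda h_me^v\ \text{ in }B_1,\quad v=0\ \text{ on }\partial B_1,\qquad \log h_m(x)=\int_0^{\frac1{2\pi}\log\frac1{|x|}}m(s)\,ds.
\end{equation}
There is a largest $\lambda$ for which \eqref{gel} has a bounded radial solution, and that solution is unique (Lemma \ref{fold}). We denote its mass $\int_{B_1}\lambda h_me^v\,dx$ by $M(m)$. For example, $M(m)=4\pi(1-\alpha)$ if $m\equiv4\pi\alpha$. Our main result is the following.

\begin{theorem}\label{main}
Let $m\ge m_\mu$ be a profile, let $V$ be $\mu$-admissible, and let $\phi$ satisfy \eqref{phi}. If $\om\ne\Om$, assume also that $\int_\Om V\,dx<2M(m)$. Then
\[
\int_\om\big(V+Ve^\phi\big)\,dx\ge2M(m).
\]
\end{theorem}

To discuss optimality, let $\mathcal S(\mu)$ be the best constant, that is, the infimum of $\int_\Om(V+Ve^\phi)$ over all $V,\phi$ as above with $\om=\Om$. Both $\mathcal S$ and $m_\mu$ are conformally invariant. Write $\mu=\mu_s+k\,dA$, where $dA$ is the hyperbolic area and $\mu_s$ is singular. On $B_1$ define $\mu^*=\mu_s(\Om)\delta_0+k^*dA$, where $k^*$ is the symmetric decreasing rearrangement of $k$ with respect to $dA$.

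\begin{theorem}\label{best}
Assume that all atoms of $\mu$ are smaller than $4\pi$, and let $M=M(m_\mu)$.
\begin{itemize}
\item[(i)] We have $M\ge4\pi-\mu(\Om)$, with equality only if $\mu$ is a multiple of a Dirac mass. Moreover,
\[
M\ge\frac{4\pi-\beta}{1+\int_0^\infty(m_\mu-\beta)_+\,d\tau}\qquad\text{for every }\beta\in(0,4\pi).
\]
\item[(ii)] If $\mu_s(\Om)<4\pi$, then $\mathcal S(\mu)\ge\mathcal S(\mu^*)=2M(m_{\mu^*})$.
\item[(iii)] There is an absolute constant $C$ such that $2M\le\mathcal S(\mu)\le CM$.
\end{itemize}
\end{theorem}

Thus Theorem \ref{main} strictly improves Theorem A whenever $\mu$ is not a multiple of a Dirac mass, and it holds for arbitrarily large $\mu(\Om)$. The condition on the atoms is necessary: $\mathcal S$ is nonincreasing in $\mu$ and $\mathcal S(4\pi\alpha\delta_p)=8\pi(1-\alpha)$, so an atom of mass at least $4\pi$ forces $\mathcal S(\mu)=0$. For measures without symmetry we do not determine the exact value of $\mathcal S(\mu)$.

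\begin{remark}
If $\om$ is simply connected, one takes $\Om=\om$ and no bound on $\int V$ is needed. If $\om$ has holes, such a bound is assumed in \cite{GHM}. It is not stated in \cite{BGJM}, but it cannot be dropped, even for $\mu=0$. Indeed, join an almost complete sphere to a long thin flat cylinder by a negatively curved neck. The radial solution of $\Delta\psi+V\psi=0$ is then positive on an annular nodal domain $\om$ of arbitrarily small area, and $\phi=\eps\psi$ satisfies \eqref{phi}.
\end{remark}

The inequality for solutions with the same total mass, proved in \cite{GM3,BGJM}, improves in the same way.

\begin{theorem}\label{same}
Let $m\ge m_\mu$ be a profile and let $V$ be $\mu$-admissible. Let $\phi\in C(\overline\Om)$, $\phi\not\equiv0$, be constant on $\partial\Om$ and solve $-\Delta\phi=V(e^\phi-1)$ in $\Om$. If $\int_\Om V=\int_\Om Ve^\phi=\rho$, then $\rho\ge2M(m)$.
\end{theorem}

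This is the case $f_1=f_2$ of \eqref{liou}. Here the condition $f_2\ge f_1$ of \cite{BGJM} would not suffice, as one sees by taking $V$ a small constant and $\phi=|x|^2-c$ in $B_1$.

The level set scheme we use is due to Bandle \cite{Ba} and Suzuki \cite{Su}, in the form given in \cite{GHM}. Holes are treated along the lines of \cite{CCL}, and isocapacitary functions go back to Maz'ya \cite{Ma}. The isoperimetric inequalities of \cite{To,MHH} also use the distribution of the curvature, but they measure it in the metric itself, which is unknown here. Bol-type inequalities on cylinders, together with capacity estimates, appear in \cite{CZ}. The new ingredient is a comparison function which changes with the depth and solves a Burgers-type equation. The sign of its third derivative produces the constant $2M$.

\subsection{The singular Liouville equation on $\Sp$}
From now on $1>a_1\ge\dots\ge a_N>0$, $\alpha=\sum_ja_j$, the points $p_j$ are distinct, and $\rho>0$. On the unit sphere consider
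\begin{equation}\label{sph}
-\Delta v=\rho\Big(\frac{e^v}{\int_{\Sp}e^v}-\frac1{4\pi}\Big)+4\pi\sum_{j=1}^Na_j\Big(\delta_{p_j}-\frac1{4\pi}\Big),\qquad\int_{\Sp}v=0.
\end{equation}
The associated functional is coercive, and has a minimizer, for $\rho<8\pi(1-a_1)$ \cite{Tr}. For $N\ge3$, uniqueness is known for $\rho=4\pi(2-\alpha)$ \cite{LT} and for $\rho\le4\pi(2-\alpha)$ \cite{BGJM}. The Open problem of \cite{BGJM} asks whether solutions fail to exist for $8\pi(1-a_1)<\rho<4\pi(2-\alpha)$. Set
\[
b=\max_{\Lambda\subset\{1,\dots,N\}}\min\Big\{\sum_{j\in\Lambda}a_j,\ \sum_{j\notin\Lambda}a_j\Big\}\le\frac\alpha2 .
\]

\begin{theorem}\label{thsph}
Let $N\ge3$.
\begin{itemize}
\item[(i)] If $\rho\le8\pi(1-b)$, then \eqref{sph} has at most one solution.
\item[(ii)] If $8\pi(1-a_1)<\rho<8\pi(1-b)$, then \eqref{sph} has no solution.
\item[(iii)] If $8\pi(1-b)<\rho<8\pi(1-a_1)$, then \eqref{sph} has at least two solutions for some choice of the $p_j$.
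\end{itemize}
\end{theorem}

Since $8\pi(1-b)\ge4\pi(2-\alpha)$, part (ii) answers the Open problem affirmatively. Parts (i) and (iii) show that, in the coercive range, uniqueness holds for all positions of the $p_j$ if and only if $\rho\le8\pi(1-b)$. For three equal weights $a$, the threshold rises from $8\pi(1-3a/2)$ to $8\pi(1-a)$.

\subsection{The singular Liouville equation on bounded domains}
For $\Om$ smooth and $N\ge2$, consider
\begin{equation}\label{dom}
-\Delta u=\rho\frac{e^u}{\int_\Om e^u}+4\pi\sum_{j=1}^Na_j\delta_{p_j}\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\end{equation}
Uniqueness is known for $\rho\le8\pi(1-\alpha)$ \cite{BGJM,BJL}. It is asked in \cite{BGJM} whether it persists up to the coercivity threshold $8\pi(1-a_1)$. In general it does not, but it nearly does when the sources are far apart.

\begin{theorem}\label{thdom}
Let $\mu=4\pi\sum_ja_j\delta_{p_j}$, and let $r$ be the least pseudo-hyperbolic distance between two of the $p_j$.
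\begin{itemize}
\item[(i)] Problem \eqref{dom} has at most one solution if $\rho<2M(m_\mu)$. Moreover,
\[
2M(m_\mu)>8\pi(1-\alpha),\qquad 2M(m_\mu)\ge\frac{8\pi(1-a_1)}{1+2(\alpha-a_1)\mathfrak g(r)} .
\]
\item[(ii)] If $\Om=B_1$ and $8\pi(1-\alpha)<\rho<8\pi(1-a_1)$, then \eqref{dom} has at least two solutions for some choice of the $p_j$.
\end{itemize}
\end{theorem}

Section \ref{s2} contains the proofs of Theorems \ref{main} and \ref{best}. Theorems \ref{same} and \ref{thdom} are proved in Section \ref{s3}, and Theorem \ref{thsph} in Section \ref{s4}.

\section{The capacitary Sphere Covering Inequality}\label{s2}

We first study the radial model. We then derive an Alexandrov--Bol inequality which depends on the depth, and apply it to the level sets of $\phi$.

Let $\tau=\frac1{2\pi}\log\frac1{|x|}$ and $w(\tau)=\exp\int_0^\tau(m-4\pi)$. Through $U=v+\log(4\pi^2\lambda)$, the bounded radial solutions of \eqref{gel} correspond to the solutions of
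\begin{equation}\label{vol}
U_p(\tau)=p-\int_\tau^\infty(s-\tau)w(s)e^{U_p(s)}\,ds,\qquad p\in\R .
\end{equation}
Since $U_p\le p$ and $w$ decays exponentially, this Volterra equation has a unique solution. The solution is analytic in $p$ and depends continuously on $w\in L^1((1+s)ds)$. The mass $A_p=U_p'$ of the disk of depth $\tau$ and the squared length $\ell_p=we^{U_p}$ of its boundary satisfy
\begin{equation}\label{char}
A'=-\ell,\qquad\ell'=(A+m-4\pi)\ell,
\end{equation}
and $\ell_p(0)=4\pi^2\lambda$. We call a profile \emph{regular} if it is smooth and equal to a constant $4\pi-\kappa$ on some interval $[T,\infty)$.

\begin{lemma}\label{burg}
Let $m$ be regular. There is a smooth function $I(\tau,A)$ on $[0,\infty)\times[0,2\kappa]$ which equals $\kappa A-A^2/2$ for $\tau\ge T$, is positive for $0<A<2\kappa$, vanishes for $A=0,2\kappa$, and satisfies
\begin{equation}\label{pde}
I_\tau=IY,\qquad Y:=I_A+A+m(\tau)-4\pi\ge0 .
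\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $I_A\le4\pi$, and $I_A(\tau,\cdot)$ has exactly one zero $M_\tau$. This zero is nondecreasing in $\tau$, and $I_{AA}<0$ on $[0,M_\tau]$.
\item[(b)] $I_{AA}(\tau,\cdot)$ has at most one zero, and $\min\{I_{AA},0\}$ is nondecreasing in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
The characteristics of \eqref{pde} are the solutions of \eqref{char}. We solve backwards from $(A,\ell)(T)=(a,\kappa a-a^2/2)$, $0\le a\le2\kappa$. The solutions exist down to $\tau=0$ because $-\ell'\le4\pi\ell$, and those with $a=0,2\kappa$ are stationary. As long as $\partial_aA>0$, the relation $\ell=I(\tau,A)$ defines a smooth solution $I$.

Let $D=\partial_\tau-I\partial_A$ be the derivative along characteristics. Set $J=I_{AA}$, $P=J+1$ and $R=I_{AAA}$. Differentiating \eqref{pde} gives
\begin{gather*}
DI_A=YI_A+I,\qquad DY=I_AY+m',\qquad DP=(Y+2I_A)P-Y,\\
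DJ=(Y+2I_A)J+2I_A,\qquad DR=(Y+3I_A)R+3JP .
\end{gather*}
At $\tau=T$ we have $Y=P=R=0$ and $J=-1$. We regard these as linear equations and read off signs from their source terms.

Since $m'\le0$, we get $Y\ge0$ and then $P\ge0$. Also $-DY\le(A+m-4\pi)Y-m'$, so $Y$ and $I_A$ stay bounded. As $D\partial_aA=-I_A\partial_aA$, the characteristics never cross, and $I$ is globally defined.

If $I_A\ge0$ at a point, then $I_A\ge0$ on the forward characteristic, and the equation for $J$ gives $J<0$ at that point. Along $A=0$ we have $0<I_A\le\kappa$. Finally, $I_{A\tau}=I_AY+IP\ge0$ where $I_A=0$. These facts prove (a).

Suppose now that $J\le0$ at a point. Then $J<0$ on the rest of the forward characteristic. While $I_A<0$ this follows from the equation for $J$, and afterwards it follows from the previous paragraph. Hence $JP\le0$ there, and so $R\ge0$ at the initial point. If $J=0$ at that point, then $P>0$ nearby and $R>0$. This proves (b).
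\end{proof}

\begin{lemma}\label{fold}
For every profile $m$, the function $A_p(\tau)$ is nondecreasing in $p$, and $p\mapsto\ell_p(0)$ has a unique maximum point $p_*$. Thus $M(m)=A_{p_*}(0)$ is well defined, and it equals $M_0$ if $m$ is regular. There are regular profiles $m_n\ge m+1/n$ with $M(m_n)\to M(m)$.
\end{lemma}

\begin{proof}
Let $m$ be regular. On $[T,\infty)$ we find $\ell_p=\kappa A_p-A_p^2/2$ and $A_p/(2\kappa-A_p)=Ce^{p-\kappa\tau}$. So $(A_p,\ell_p)$ runs through the nonstationary characteristics in increasing order, and $\ell_p(0)=I(0,A_p(0))$. Hence $\ell_p(0)$ increases up to a point $p_*$ and then decreases.

The function $\psi=\partial_pU_p|_{p=p_*}$ satisfies
\begin{equation}\label{psi}
\psi''=-\ell\psi,\qquad\psi(0)=0,\qquad\psi'\ge0,\qquad\psi(\infty)=1,
\end{equation}
where $(A,\ell)=(A_{p_*},\ell_{p_*})$. It is concave, so $\psi'(\tau)=\int_\tau^\infty\ell\psi\ge A(\tau)\psi(\tau)\ge\tau A(\tau)\psi'(\tau)$. Therefore $A(\tau)\le1/\tau$.

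For general $m$, extend $m$ by $m(0)$ to negative arguments. Let $m_n$ be $1/n$ plus the mollification at scale $1/n$ of $m(\min\{\tau,n\}-1/n)$. Then $m_n\ge m+1/n$ and $m_n\to m$ a.e. For large $n$ the $m_n$ are regular, uniformly bounded, and at most $4\pi-\eps$ on a fixed half-line.

Let $p_n$ be the corresponding maximum points. By Lemma \ref{burg}, the values $A(0)$ and $\ell(0)$ at $p_n$ are bounded. Then \eqref{char} and $A\le1/\tau$ give $\ell\le Ce^{-\eps\tau/2}$ uniformly in $n$. So $p_n=\log\ell(0)+\int_0^\infty s\ell\,ds$ is bounded above. It is bounded below as well, because $e^{p_n}\ge\ell(0)$, and $\ell(0)$ is at least its value for $p=0$.

Pass to the limit in \eqref{vol}. For the profile $m$, the function $A_p$ is nondecreasing in $p$. The function $\ell_p(0)$ is nondecreasing to the left of any limit point of $p_n$ and nonincreasing to its right. It is analytic and nonconstant, so it has a single maximum point $p_*$. Hence $p_n\to p_*$ and $M(m_n)\to M(m)$. Note that \eqref{psi} remains valid.
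\end{proof}

The function $I$ need not be concave in $A$. For regular $m$ we therefore set
\[
K(\tau,A)=I(\tau,A)-\int_0^A(A-s)\,\big(I_{AA}(\tau,s)\big)_+\,ds .
\]
That is, we continue $I$ by its tangent line beyond its inflection point, if there is one.

\begin{lemma}\label{K}
The function $K\le I$ is $C^1$ and concave in $A$, and $M_\tau\le\kappa$. For fixed $\tau$ we have
\begin{equation}\label{sym}
K_A(s)+K_A(s')\ge0\quad\text{and}\quad K(s')\ge K(s)\qquad\text{if } 0\le s<s',\ s+s'\le2M_\tau ,
\end{equation}
with strict inequalities if $s+s'<2M_\tau$. On $(0,2M_\tau)$ we have $K>0$ and $K_\tau\ge0$, and $Z:=K_\tau/K-K_A-A$ is nondecreasing in $A$.
\end{lemma}

\begin{proof}
The regularity follows from Lemma \ref{burg}(b) and dominated convergence. The function $K_{AA}=\min\{J,0\}$ is nondecreasing, and $K_A(M_\tau)=0$. Hence $K_A(M_\tau+x)+K_A(M_\tau-x)\ge0$ and $K(M_\tau+x)\ge K(M_\tau-x)$ wherever these terms are defined. Since $K(2\kappa)\le0$, this forces $M_\tau\le\kappa$.

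The first inequality in \eqref{sym} follows from concavity, which is strict on $[0,M_\tau]$. The second follows by integrating $K_A(y)+K_A(s+s'-y)$ over $(s,s')$. Taking $s=0$ gives $K>0$ on $(0,2M_\tau)$.

Up to the inflection point $\bar A$, we have $K_\tau=IY\ge0$ and $Z=m-4\pi$. For $A>\bar A$, we use $I_{A\tau}=I_AY+IP$ and $P(\bar A)=1$ to obtain $K_\tau=Y(\bar A)K+I(\bar A)(A-\bar A)\ge0$. Thus
\[
Z=m-4\pi+(A-\bar A)\Big(\frac{I(\bar A)}{K(A)}-1\Big).
\]
Both factors in the last term are nonnegative and increasing, because $\bar A>M_\tau$.
\end{proof}

We can now prove the isoperimetric inequality. We write $L(\Gamma)=\int_\Gamma V^{1/2}d\sigma$.

\begin{proposition}\label{bol}
Let $m\ge m_\mu$ be regular. Suppose that $V=e^W$ is $\mu$-admissible, that $W$ and the density of $\mu$ are smooth, and that $\int_\Om V\le2M(m)$. Then every smooth open set $E\Subset\Om$ with $d(\overline E)\ge\tau$ satisfies
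\[
L(\partial E)^2\ge K\Big(\tau,\int_EV\,dx\Big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $E$ be a Jordan domain, and solve $-\Delta v=V+\mu$ in $E$ with $v=0$ on $\partial E$. Then $W-v$ is subharmonic. By \cite{BR}, every smooth Jordan domain $G\subseteq E$ therefore satisfies
\begin{equation}\label{br}
\Big(\int_{\partial G}e^{(W-v)/2}d\sigma\Big)^2\ge4\pi\int_Ge^{W-v}dx .
\end{equation}
For $0\le t<\max v$ let
\[
A(t)=\int_{\{v>t\}}V,\qquad a(t)=\int_{\{v>t\}}e^{W-v},\qquad\delta(t)=\inf_Gd(\overline G),
\]
where $G$ ranges over the components of $\{v>t\}$. Since $\Delta v<0$, these components are simply connected and $\nabla v\ne0$ a.e. Hence $A$ and $a$ are absolutely continuous, and $A'=e^ta'$. For each component,
\[
\int_G(-\Delta v)\le F(t):=A(t)+m(\delta(t)).
\]
At a regular value, apply the Cauchy--Schwarz inequality and \eqref{br} to each component and sum. This gives $-a'\ge4\pi a/F$.

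Next let $t'>t$, and let $G'\subset G$ be components at the levels $t'$ and $t$. Define $\min\{1,(v-t)/(t'-t)\}$ on $G$ and extend it by zero. This function has energy at most $F(t)/(t'-t)$. Its optimal convex combination with a test function for $\overline G$ yields $d(\overline{G'})\ge d(\overline G)+(t'-t)/F(t)$. Thus $\delta$ is increasing and $\delta'\ge1/F$ a.e.

Put $\ell=4\pi e^ta$ and $\Theta=\ell-I(\delta,A)$. Since $I_A\le4\pi$ and $I_\tau\ge0$, the function $\Theta$ is the sum of the absolutely continuous function $\ell-4\pi A$ and the nonincreasing function $4\pi A-I(\delta,A)$. By \eqref{pde} and $A'\le-\ell/F$, we have a.e.
\[
\Theta'=\ell+(4\pi-I_A)A'-IY\delta'\le\frac{(F-4\pi+I_A)\ell-IY}{F}=\frac YF\,\Theta .
\]
If $\Theta(0)<0$, it follows that $\Theta\le\Theta(0)$ throughout. This is impossible, since $\Theta\ge-4\pi A\to0$ as $t\to\max v$. So $\Theta(0)\ge0$, and \eqref{br} gives
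\[
L(\partial E)^2\ge\ell(0)\ge I(\delta(0),A(0))\ge K(\tau,A(0)).
\]

\textbf{Step 2.} In general, $\partial E$ consists of Jordan curves bounding domains $G_j\Subset\Om$. We have $d(\overline{G_j})\ge\tau$, since a test function for $\overline E$ can be set equal to $1$ on $G_j$. Fix the first argument of $K$ equal to $\tau$. Concavity gives $K(x+y)\le K(x)+K(y)$. For $0\le y\le x\le2M_\tau$, \eqref{sym} gives
\[
K(x-y)-K(x)=-\int_0^yK_A(x-s)\,ds\le\int_0^yK_A(s)\,ds=K(y).
\]
All the masses involved are at most $2M_0\le2M_\tau$. Remove the holes of each component one at a time, and then add the components. We obtain
\[
K\Big(\int_EV\Big)\le\sum_jK\Big(\int_{G_j}V\Big)\le\sum_jL(\partial G_j)^2\le L(\partial E)^2 .\qedhere
\]
\end{proof}

The next result requires no smoothness. For constant $m$, the quantity $\Psi$ in its proof reduces to the monotone quantity of \cite{GHM}.

\begin{proposition}\label{comp}
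Let $m$ be regular with $\inf(m-m_\mu)>0$, and let $V$ be $\mu$-admissible with $\int_\Om V<2M(m)$. Let $\om\subseteq\Om$ be open and $c\in\R$. Suppose that $\phi\in C(\overline\om)$ satisfies $\phi>c$ and $-\Delta\phi\le V(e^\phi-1)$ in $\om$, and $\phi=c$ on $\partial\om$. Set $A=\int_\om V$ and $B=\int_\om Ve^\phi$. If $A\le B<2M(m)$, then
\[
K(0,B)\le e^cK(0,A).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: regularization.} We may assume $\om\neq\emptyset$. Take $c'>c$ close to $c$ with $|\{\phi=c'\}|=0$. Then $\int_{\{\phi>c'\}}V(e^\phi-1)>0$. This is clear if $c\ge0$, and it follows from $B\ge A$ if $c<0$. It suffices to prove the inequality for $\{\phi>c'\}$ and $c'$, and then let $c'\downarrow c$.

Choose an open set $\om'$ with $\{\phi\ge(c+c')/2\}\subset\om'\Subset\om$, and a simply connected domain $\Om'$ with $\om'\Subset\Om'\Subset\Om$. Let $\chi_\eps$ be a standard mollifier and $V_\eps=e^{W*\chi_\eps}$. By Jensen's inequality $V_\eps\le V*\chi_\eps$, and hence $V_\eps\to V$ in $L^1(\Om')$. On $\Om'$, the function $V_\eps$ is admissible for
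\[
\mu_\eps=\mu*\chi_\eps+(V*\chi_\eps-V_\eps).
\]
A small translate of a continuum $E\subset\Om'$ is at least as deep in $\Om$ as $E$ is in $\Om'$. So, relative to $\Om'$, we have $m_{\mu_\eps}\le m_\mu+o(1)\le m$.

Add a small linear function to $\phi*\chi_\eps$ to obtain a Morse function $\phi_\eps$ converging uniformly to $\phi$ on $\om'$. Then $-\Delta\phi_\eps\le V_\eps(e^{\phi_\eps}-1)+r_\eps$, where $\|r_\eps\|_{L^1(\om')}<\eta$ and $\eta=\eta(\eps)\to0$.

\textbf{Step 2: monotonicity.} Fix a small $\eps$. For $c'\le t<\max\phi_\eps$, let $E_t=\{\phi_\eps>t\}\Subset\om'$ and
\[
A(t)=\int_{E_t}V_\eps,\quad B(t)=\int_{E_t}V_\eps e^{\phi_\eps},\quad F=B-A+\eta,\quad\delta(t)=\int_{c'}^t\frac{ds}{F(s)} .
\]
The functions $A,B$ are absolutely continuous, with $B'=e^tA'$. Moreover $0<A<B<2M_0$. Indeed, $B-A$ is positive at $c'$, nondecreasing for $t<0$, and positive for $t\ge0$.

At regular values, $\int_{\partial E_t}|\nabla\phi_\eps|\le F(t)$. By the coarea formula, the function $\delta(\min\{\phi_\eps,t\})$ on $E_{c'}$, extended by zero, has energy at most $\delta(t)$. Hence $\overline{E_t}$ has depth at least $\delta(t)$ in $\Om'$. The Cauchy--Schwarz inequality and Proposition \ref{bol} now give
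\begin{equation}\label{iso}
-A'F\ge K(\delta,A)\quad\text{a.e.}
\end{equation}

Let $\Psi=K(\delta,B)-e^tK(\delta,A)$, and omit the argument $\delta$ from now on. Then
\[
F\Psi'=K_\tau(B)-e^tK_\tau(A)-e^tA'F\,\big(K_A(A)-K_A(B)\big)-e^tK(A)F .
\]
By concavity, $K_A(A)\ge K_A(B)$. Using \eqref{iso} and then $Z(A)\le Z(B)$, we find
\begin{align*}
F\Psi'&\ge K_\tau(B)-e^tK(A)\big(K_A(B)+B+Z(A)+\eta\big)\\
&\ge\frac{K_\tau(B)}{K(B)}\,\Psi-\eta e^tK(A).
\end{align*}
Since $K_\tau\ge0$, another use of \eqref{iso} gives $\Psi'\ge\eta B'$ a.e.\ on $\{\Psi>0\}$. As $t\to\max\phi_\eps$ we have $\Psi\to0$. Therefore $\Psi(c')\le\eta B(c')$, and we conclude by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the integral is less than $2M(m)$. Then $\int_\Om V<2M(m)$, also when $\om=\Om$. By Lemma \ref{fold}, both strict inequalities persist if we replace $m$ by $m_n$ with $n$ large. Apply Proposition \ref{comp} on $\{\phi>0\}$ with $c=0$. We get $K(0,B)\le K(0,A)$, where $A<B$ and $A+B<2M_0$. This contradicts \eqref{sym}.
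\end{proof}

\begin{proof}[Proof of Theorem \ref{best}]
(i) Let $m=m_\mu$, and let $A,\ell,\psi$ be as in \eqref{psi}. Two integrations by parts give
\[
\int_0^\infty\ell'\psi=\int_0^\infty A'\psi'=-M\psi'(0)+\int_0^\infty A\ell\psi .
\]
Comparing with \eqref{char}, we obtain
\[
M=4\pi-\int_0^\infty m\,d\varpi,\qquad d\varpi=\frac{\ell\psi\,d\tau}{\psi'(0)} .
\]
Here $\varpi$ is a probability measure with positive density. So $M\ge4\pi-\mu(\Om)$, and equality forces $m(\infty)=\mu(\Om)$, that is, a single atom.

Since $\psi(\tau)\le\tau\psi'(0)$, we have $\varpi([0,\tau])\le M\tau$. As $(m-\beta)_+$ is nonincreasing, this gives $\int(m-\beta)_+d\varpi\le M\int(m-\beta)_+d\tau$. The second bound follows.

(ii) Among compact sets of given capacity in the unit disk, hyperbolic disks have the largest hyperbolic area \cite{Ge}. Hence
\[
m_\mu(\tau)\le m(\tau):=\mu^*(\{|x|\le e^{-2\pi\tau}\})=m_{\mu^*}(\tau).
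\]
By Theorem \ref{main}, both $\mathcal S(\mu)$ and $\mathcal S(\mu^*)$ are at least $2M(m)$.

Conversely, $-\Delta\log h_m=\mu^*$. By Lemma \ref{fold} there are $p<p_*<p'$, arbitrarily close to $p_*$, with $\ell_p(0)=\ell_{p'}(0)$. They give two solutions of \eqref{gel} with the same $\lambda$. Their difference $\phi=U_{p'}-U_p$ is nonnegative, because $\phi(0)=0$ and $\phi'=A_{p'}-A_p\ge0$. The sum of their masses tends to $2M(m)$.

(iii) Only the upper bound remains. Since $\mathcal S(\mu)\le\mathcal S(0)=8\pi$, we may assume $M\le1/10$. Let $\tau_1=1/(2M)$. We claim that $m_\mu(\tau_1)>4\pi-4M$. Otherwise $\ell'\le-3M\ell$ on $[\tau_1,\infty)$, so $A\le Me^{-3M(\tau-\tau_1)}$ there and $\int_0^\infty A\le\frac12+\frac13$. This contradicts
\[
\psi'(0)=\int_0^\infty\ell\psi\le\psi'(0)\int_0^\infty\tau\ell=\psi'(0)\int_0^\infty A .
\]
So there is a measure $0\le\nu\le\mu$ of mass $4\pi-4M$, carried by a continuum of depth at least $\tau_1$. By \eqref{gro} we may assume that $\Om=B_1$ and that $\nu$ is supported in $|x|\le4e^{-2\pi\tau_1}$.

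Let $g(x)=\exp\big(-\frac1{2\pi}\int\log|x-y|\,d\nu(y)\big)$. By Jensen's inequality, $g\in L^q$ for some $q>1$. For $0\le\tau\le\tau_1-1$, the measure $g\,dx$ is comparable to $e^{-4M\tau}d\tau\,d\theta$, with absolute constants. Hence the disk of depth $\tau_1/2$ carries a fixed fraction of $\int_{B_1}g$. This disk has capacity $4M$. Testing with its capacitary potential, we see that the first Dirichlet eigenvalue of $-\Delta\varphi=\lambda g\varphi$ satisfies $\lambda\int g\le CM$.

Now $V=\lambda g$ is $\mu$-admissible. If $\varphi>0$ is the first eigenfunction, then $\phi=\eps\varphi$ satisfies \eqref{phi}. Letting $\eps\to0$ gives $\mathcal S(\mu)\le2CM$.
\end{proof}

\section{Solutions with the same total mass and bounded domains}\label{s3}

\begin{proof}[Proof of Theorem \ref{same}]
Suppose that $\rho<2M(m)$. By Lemma \ref{fold} we may assume that $m$ is as in Proposition \ref{comp}. Write $K=K(0,\cdot)$. The function $Ve^\phi$ is also $\mu$-admissible, so we can exchange $(V,\phi)$ with $(Ve^\phi,-\phi)$. Thus we may assume that the boundary value $c$ of $\phi$ is nonpositive.

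Let $A,B$ be the integrals of $V,Ve^\phi$ over $\{\phi>c\}$, and let $A_-,B_-$ be those over $\{\phi<c\}$. Then $A_-\ge B_-$ and $B-A=\int_{\{\phi\le c\}}V(1-e^\phi)\ge0$. Applying Proposition \ref{comp} to both pairs, we get
\[
K(B)\le e^cK(A),\qquad K(A_-)\le e^{-c}K(B_-).
\]
By concavity, $z\mapsto K(A_-+z)-e^{-c}K(B_-+e^cz)$ is nonincreasing. Taking $z=\int_{\{\phi=c\}}V$ gives $K(\rho-A)\le e^{-c}K(\rho-B)$.

If $A=B$, there are two possibilities. Either $c=0$ and $\phi\ge0$, which forces $\phi\equiv0$. Or $c<0$ and $A=\rho$, which gives $K(\rho)\le e^cK(\rho)$. Both are impossible. So $0<A<B<\rho$, and
\[
\frac{K(B)}{K(\rho-B)}\le\frac{K(A)}{K(\rho-A)} .
\]
However, \eqref{sym} shows that $K_A(s)/K(s)+K_A(s')/K(s')>0$ whenever $0<s\le s'$ and $s+s'=\rho$. So $K(s)/K(\rho-s)$ is strictly increasing on $(0,\rho)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdom}]
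(i) Given two solutions, apply Theorem \ref{same} to $V_i=\rho e^{u_i}/\int e^{u_i}$, with $V=V_1$ and $\phi=\log(V_2/V_1)$. By \eqref{gro}, $m_\mu(\tau)=4\pi a_1$ for $\tau>\mathfrak g(r)/2\pi$, and $m_\mu\le4\pi\alpha$ everywhere. The two bounds follow from Theorem \ref{best}(i) with $\beta=4\pi a_1$.

(ii) Let $h=\exp(4\pi\sum_ja_jG_{p_j})$, where $G$ is the Green function. Solutions correspond to critical points of
\begin{equation}\label{fun}
\mathcal E(u)=\frac1{2\rho}\int|\nabla u|^2-\log\int he^u
\end{equation}
on $H^1_0(B_1)$. This functional has a minimizer, since $\rho<8\pi(1-a_1)$.

By the assumption on $\rho$, we can choose $\gamma$ with $\max\{0,2\alpha-2\}<\gamma<2\alpha-2+\rho/4\pi$. Let $\Phi$ be an automorphism of $B_1$ with $\Phi(0)=1-\eps^{\gamma/2}$. Fix distinct points $z_j\in B_1$ and put $p_j=\Phi(\eps z_j)$. On $B_{1/2}$ we have $|\Phi'|^2\asymp\eps^\gamma$ and $h\circ\Phi\asymp\prod_j|z-\eps z_j|^{-2a_j}$. For $q>1$ close to $1$, it follows that
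\[
\int_{\Phi(B_{1/2})}h^q\le C\eps^\gamma\big(1+\eps^{2-2q\alpha}\big)\log\frac1\eps\to0\qquad\text{as }\eps\to0.
\]
Outside $\Phi(B_{1/2})$, the weight $h$ is bounded and tends to $1$ pointwise. Hence $h\to1$ in $L^q$.

For $h=1$ and $\rho<8\pi$ there is a nondegenerate solution \cite{Su}. The implicit function theorem in $C(\overline{B_1})$ therefore gives critical points whose energy stays bounded as $\eps\to0$. On the other hand, the function defined by $u(\Phi(z))=-\frac\rho{2\pi}\log\max\{|z|,\eps\}$ satisfies
\[
\mathcal E(u)\le\Big(\gamma+2-2\alpha-\frac\rho{4\pi}\Big)\log\frac1\eps+C\to-\infty .
\]
So, for small $\eps$, the minimizer is a second solution.
\end{proof}

\section{Uniqueness and nonexistence on $\Sp$}\label{s4}

Let $v$ solve \eqref{sph} and put $V=\rho e^v/\int e^v$. In a conformal chart, the logarithm $W$ of the density of $V\,dV_g$ solves $-\Delta W=e^W+\mu$, where now
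\[
\mu=\Big(2-\alpha-\frac\rho{4\pi}\Big)dV_g+4\pi\sum_ja_j\delta_{p_j}
\]
is a signed measure of total mass $8\pi-\rho$. We use the singular Alexandrov--Bol inequality, see \cite{BC} and \cite[Proposition 2.1]{BGJM}. Let $G$ be a smooth Jordan domain with no $p_j$ on its boundary and with $\mu_+(G)<4\pi$. If $x=\int_GV$, then
\begin{equation}\label{ab}
2L(\partial G)^2\ge x\big(8\pi-2\mu_+(G)-x\big).
\end{equation}
The inequality is strict unless $\mu|_G$ is a nonnegative multiple of a Dirac mass. For (i) we apply \eqref{ab} on the better side of each level curve and use the monotone quantity of \cite{GHM}.

\begin{proof}[Proof of Theorem \ref{thsph}]
(i) Let $Q(x)=x(\rho-x)$. We claim that every smooth Jordan curve $\Gamma$ avoiding the $p_j$, whose two sides have masses $x$ and $\rho-x$, satisfies $2L(\Gamma)^2>Q(x)$.

One side $G$ has $8\pi-2\mu_+(G)\ge\rho$. If $\rho\le4\pi(2-\alpha)$, this holds because $\mu\ge0$ has mass $8\pi-\rho$. Otherwise $\mu_+$ consists of the atoms, and it holds by the definition of $b$. If $\rho\ne4\pi(2-\alpha)$, then $\mu$ has a nonzero diffuse part and \eqref{ab} is strict. If $\rho=4\pi(2-\alpha)$, there are two cases. Either one side has $8\pi-2\mu(G)>\rho$, or both sides give equality and one of them contains two atoms. The claim follows.

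The $\rho$-periodic extension of $Q|_{[0,\rho]}$ is even and subadditive. Let $E$ be a smooth open set with nonempty boundary avoiding the $p_j$. Modulo $\rho$, its mass is a signed sum of the masses enclosed by its boundary curves. Therefore $2L(\partial E)^2>Q(\int_EV)$.

Suppose that $V$ and $Ve^\phi$ come from two distinct solutions. Then $\phi$ is continuous and nonconstant, and it is real analytic away from the $p_j$. So the integrals $A(t),B(t)$ of $V,Ve^\phi$ over $\{\phi>t\}$ are absolutely continuous. For a.e.\ $t\in(\min\phi,\max\phi)$ we have $\int_{\{\phi=t\}}|\nabla\phi|=B-A$, and hence $-2A'(B-A)>Q(A)$. It follows that
\[
\big(Q(B)-e^tQ(A)\big)'=e^t\big(-2A'(B-A)-Q(A)\big)>0 .
\]
But $Q(B)-e^tQ(A)$ vanishes at both $\min\phi$ and $\max\phi$, a contradiction.

(ii) Here $a_1>b$, which forces $a_1>\alpha/2$ and $b=\alpha-a_1$. The number $8\pi-2\mu_+(\Sp\setminus\{p_1\})-\rho$ equals $\rho-8\pi(1-a_1)$ if $\rho\le4\pi(2-\alpha)$, and $8\pi(1-b)-\rho$ otherwise. In both cases it is positive. Apply \eqref{ab} to the complement of the disk of radius $\eps$ about $p_1$. As $\eps\to0$, the right side has a positive limit, while the left side is $O(\eps^{2-2a_1})$. So there is no solution.

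(iii) Split the indices into two groups, of total weights $b_1,b_2\ge b$. Let $n_1,n_2$ be antipodal points. Place the points of group $i$ at distance $\eps_i$ from $n_i$, along fixed distinct directions. Consider \eqref{fun} on functions of mean zero, with $h=\prod_j|x-p_j|^{-2a_j}$. Testing with $-\frac\rho{2\pi}\log\max\{|x-n_i|,\eps_i\}$ minus its mean, we get
\[
\min\mathcal E\le\Big(2-2b_i-\frac\rho{4\pi}\Big)\log\frac1{\eps_i}+C .
\]
Hence $\min\mathcal E\to-\infty$ as $\min\{\eps_1,\eps_2\}\to0$.

Assume that uniqueness holds for all small $\eps_1,\eps_2$. By coercivity, the minimizer $u$ then depends continuously on $(\eps_1,\eps_2)$. Let $\nu=he^u\,dV_g/\int he^u$. Fix small disks $G_i$ about $n_i$, and a function $\psi$ with $\psi=1$ on $G_1$, $\psi=0$ on $G_2$ and $\int|\nabla\psi|^2<\rho/5$.

Suppose that on some set we have $h\le Ch_0$, where $h_0$ is a fixed weight with singularities of order at most $a_1$. If $\nu$ of that set stays away from zero, then coercivity for $h_0$ bounds $\mathcal E(u)$ from below. This has three consequences:
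\begin{itemize}
\item $\nu(G_1\cup G_2)\to1$ as $(\eps_1,\eps_2)\to0$;
\item $\nu(G_1)\to1$ as $\eps_1\to0$ with $\eps_2$ fixed;
\item $\nu(G_2)\to1$ as $\eps_2\to0$ with $\eps_1$ fixed.
\end{itemize}
By continuity, $\nu(G_1)=1/2$ for some arbitrarily small $\eps_1,\eps_2$. The variance of $\psi$ with respect to $\nu$ is then $1/4+o(1)$. So the second variation $\mathcal E''(u)[\psi,\psi]=\rho^{-1}\int|\nabla\psi|^2-\operatorname{Var}_\nu\psi$ is negative, which contradicts minimality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, 1980.
\bibitem{BC} D. Bartolucci, D. Castorina, \emph{On a singular Liouville-type equation and the Alexandrov isoperimetric inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).
\bibitem{BGJM} D. Bartolucci, C. Gui, A. Jevnikar, A. Moradifam, \emph{A singular Sphere Covering Inequality: uniqueness and symmetry of solutions to singular Liouville-type equations}, Math. Ann. 374 (2019); arXiv:1802.09475.
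\bibitem{BJL} D. Bartolucci, A. Jevnikar, C.-S. Lin, \emph{Non-degeneracy and uniqueness of solutions to singular mean field equations on bounded domains}, arXiv:1804.07009.
\bibitem{BR} E. F. Beckenbach, T. Rad\'o, \emph{Subharmonic functions and surfaces of negative curvature}, Trans. Amer. Math. Soc. 35 (1933).
\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in Lectures on Partial Differential Equations, International Press, 2003.
\bibitem{CZ} Z. Chen, S. Zhang, \emph{Uniqueness and nonuniqueness for mean field equations with multiple singularities on flat tori}, arXiv:2609.29991.
\bibitem{Ge} F. W. Gehring, \emph{Inequalities for condensers, hyperbolic capacity, and extremal lengths}, Michigan Math. J. 18 (1971).
\bibitem{GHM} C. Gui, F. Hang, A. Moradifam, \emph{The sphere covering inequality and its dual}, Comm. Pure Appl. Math. 73 (2020); arXiv:1812.09994.
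\bibitem{GM1} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018).
\bibitem{GM3} C. Gui, A. Moradifam, \emph{Uniqueness of solutions of mean field equations in $\R^2$}, arXiv:1612.08403.
\bibitem{GM2} C. Gui, A. Moradifam, \emph{A generalization of the Sphere Covering Inequality}, arXiv:2510.18681.
\bibitem{LV} O. Lehto, K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, Springer, 1973.
\bibitem{LT} F. Luo, G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992).
\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.
\bibitem{MHH} F. Morgan, M. Hutchings, H. Howards, \emph{The isoperimetric problem on surfaces of revolution of decreasing Gauss curvature}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Su} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992).
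\bibitem{To} P. Topping, \emph{The isoperimetric inequality on a surface}, Manuscripta Math. 100 (1999).
\bibitem{Tr} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991).
\end{thebibliography}

\end{document}
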